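\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\DeclareMathOperator{\length}{length}

\title{A short proof of the weak Casson criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biringer and Lecuire proved that, up to finitely many non-closed leaves and apart from one exception in genus two, the Hausdorff limits of meridians on the boundary of a hyperbolizable $3$-manifold are the laminations with a homoclinic leaf. They also described these laminations through their minimal components. We give a short proof of their theorem in its full generality. The main step compares three points on a meridian that nearly minimizes intersection number with a lamination.
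\end{abstract}

\maketitle

\section{Introduction}

Consider a handlebody\footnote{As in \cite{BL}, only the introduction is confined to handlebodies. Theorem \ref{main} is the general statement, for a subsurface of the boundary of a hyperbolizable $3$-manifold.} $H$ of genus at least two, and fix a hyperbolic metric on $S=\partial H$. The \emph{meridians} of $H$ are the essential simple closed curves on $S$ that bound disks in $H$. Biringer and Lecuire \cite{BL} determined, up to finitely many leaves, which geodesic laminations on $S$ are Hausdorff limits of meridians. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Homoclinic leaves}
Let $h$ be a geodesic or geodesic ray on $S$, parametrized by arc length, and let $\tilde h$ be a lift to the universal cover $\tilde H$. One calls $h$ \emph{homoclinic} if there are times $s_n,t_n$ with
\begin{equation}\label{homoclinic}
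t_n-s_n\to\infty \quad\text{and}\quad \sup_n d_{\tilde H}\bigl(\tilde h(s_n),\tilde h(t_n)\bigr)<\infty .
\end{equation}
Every Hausdorff limit of meridians has a homoclinic leaf. This is due to Casson, with proofs by Otal \cite{Otal} and Lecuire \cite{Plissage}. The converse fails, as examples in \cite{BL} show, and it takes two adjustments to repair it.

The first is to disregard spiraling leaves. We call the union of the minimal sublaminations of a lamination its \emph{core}. What is left over is a finite set of isolated leaves, none of them closed. Two laminations are \emph{strongly commensurable}, in the language of \cite{BL}, exactly when they have the same core.

The second is to exclude one configuration. Say that two laminations \emph{cross} if they meet transversely. A lamination is \emph{exceptional} if $S$ is closed of genus two and there is a separating meridian $\mu$ such that the core does not cross $\mu$, but crosses both of the nonseparating meridians disjoint from $\mu$. This is condition $(\star)$ of \cite[Theorem 7.1]{BL}, applied to the core.

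\begin{theorem}[Biringer--Lecuire; see Theorem \ref{main}]\label{intro1}
A nonexceptional lamination on $S$ has the same core as a Hausdorff limit of meridians if and only if it has the same core as a lamination with a homoclinic leaf.
\end{theorem}

\subsection{The minimal components of a limit}
The cores that occur can be listed. A minimal lamination $\kappa$ is an \emph{intrinsic limit of meridians} if it is the core of a Hausdorff limit of meridians lying in the subsurface that $\kappa$ fills.

\begin{theorem}[Biringer--Lecuire; see Theorem \ref{main}]\label{intro2}
A nonexceptional finite union $\lambda$ of minimal laminations is the core of a Hausdorff limit of meridians if and only if one of the following holds:
\begin{enumerate}
\item some meridian is disjoint from $\lambda$;
\item $\lambda$ has a component that is an intrinsic limit of meridians;
\item $\lambda$ has components $\lambda_\pm$ that fill the horizontal boundary of an essential interval bundle and are homotopic through it, and the bundle has a compression arc disjoint from $\lambda$.
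\end{enumerate}
\end{theorem}

Condition (3) is spelled out in Definition \ref{joined}.

\subsection{Comparison with earlier work}
The only proof of these theorems known to us is the one in \cite[\S\S3--7]{BL}.\footnote{Numbered references to \cite{BL} are to the arXiv version of October 2023.} Like that proof, ours quotes the Casson--Otal--Lecuire theorem and the characteristic submanifold theorem. It then shows that a homoclinic leaf forces (1), (2) or (3), and that each of these produces a limit of meridians. No result of \cite{BL} is used. There are three simplifications.

The hardest case in \cite{BL} is the one where both ends of a homoclinic leaf $h$ accumulate on a lamination $\kappa$ that fills a compressible subsurface. The two ends of $\tilde h$ then cross the same lifts of a meridian $m$, and so mark a sequence of pairs of points on $m$. In \cite[\S6.1]{BL}, a long surgery argument turns these pairs into embedded annuli approximating $\kappa$. We instead choose $m$ so that $i(m,\kappa)$ is nearly as small as possible. This forces the two points of each pair to be nearly antipodal for the transverse measure. Nearly antipodal pairs in different directions are linked, and this contradicts the planarity of $\partial\tilde H$. No annuli are constructed. See Claim \ref{antipodal}.

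Second, when the subsurfaces are incompressible, \cite[\S4]{BL} finds the interval bundle by studying limit sets of Kleinian groups, using Cannon--Thurston maps and an analysis of parabolics. We apply the characteristic submanifold theorem to one singular annulus, which comes from the pigeonhole principle.

Third, all our limits of meridians come from one lemma about Dehn twists, Lemma \ref{spin}. It reduces cases (2) and (3) to case (1) in a few lines. The classification of disk sets in \cite[\S3]{BL} is needed only in the small special case proved as Lemma \ref{sides}.

Several ingredients are borrowed. Halving an intersection number by surgery along a wave goes back to Otal \cite{Otal}; see also \cite{KS} and \cite[Claim 2.3]{KLO}. The four-sided loops and the unlinking in Claim \ref{antipodal} are simpler forms of ideas in \cite[\S6.1]{BL}, which builds on \cite{KS} and \cite[Appendix C]{Plissage}. The pigeonhole argument is the usual way to intersect two subgroups, as in \cite{SS} and \cite[\S4]{BL}. Lemma \ref{loop} is a known refinement of the loop theorem, which we prove by Maskit's method \cite{Maskit}. The meridians in \S\ref{limitsec} are made from band sums, annulus twists and boundary compressions, as in \cite[\S3]{Lecuire} and \cite[\S7]{BL}, where some of the ideas are credited to work with Hensel. Our treatment of nonorientable base surfaces adapts an argument from the introduction of \cite{EGPS}.

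\subsection{Outline}
Section \ref{prelims} collects the background. Section \ref{homsec} goes from a homoclinic leaf to conditions (1)--(3). Section \ref{limitsec} states the general theorem, constructs the limits of meridians, and completes the proof.

\section{Preliminaries}\label{prelims}

From now on $M$ is a compact orientable $3$-manifold with hyperbolizable interior. In particular, $M$ is irreducible and $\pi_1M$ is torsion free. Give $M$ a Riemannian metric that is hyperbolic on the components of $\partial M$ with negative Euler characteristic. In one of these components, fix a connected subsurface $S$ with geodesic boundary such that no component of $\partial S$ is nullhomotopic in $M$. All meridians and laminations are understood to lie in the interior of $S$. Essential closed curves are identified with their geodesic representatives.

\subsection{Laminations}
For the following standard material, see \cite{CB,CEG}. Each end of a leaf of a lamination accumulates on a minimal sublamination. A minimal lamination $\kappa$ is either a closed curve or \emph{irrational}. An irrational lamination has no isolated leaves, its transverse measures have no atoms, and only finitely many of its lifted leaves end at any one point of $\partial\BH^2$.

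Let $S(\kappa)$ be the smallest subsurface with geodesic boundary that contains $\kappa$. Here, as elsewhere, two boundary components of a subsurface may coincide in $S$, and $S(\kappa)=\kappa$ if $\kappa$ is closed. An irrational $\kappa$ crosses every other minimal lamination in the interior of $S(\kappa)$. It also crosses every geodesic in $S(\kappa)$ that meets or spirals onto the boundary at both ends, other than the boundary curves themselves.

A simple geodesic that enters a sufficiently thin collar of a simple closed geodesic must cross it or spiral onto it. So the nonperipheral simple closed curves in $S(\kappa)$ stay away from the boundary, and we obtain:

\begin{fact}\label{filling}
Let $\kappa$ be irrational. If a Hausdorff limit of nonperipheral simple closed curves $c_n\subset S(\kappa)$ does not cross $\kappa$, then its core is $\kappa$. This applies whenever $i(c_n,\kappa)\to0$, or $c_n\to\kappa$ projectively, for some transverse measure on $\kappa$.
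\end{fact}

In particular, every minimal $\kappa$ is the core of a limit of simple closed curves in $S(\kappa)$. Also, intrinsic limits of meridians can be defined equally well by projective convergence, as in \cite[\S5]{BL}.

Let $\lambda$ be a finite union of minimal laminations. For an irrational component $\kappa$, let $F(\kappa)$ be $S(\kappa)$ with thin collars of its boundary removed. For a closed component, let $F(\kappa)$ be a still thinner annular neighborhood of $\kappa$. The surfaces $F(\kappa)$ are embedded and pairwise disjoint.

\subsection{Meridians and the universal cover}
Since the universal cover $\tilde M$ is simply connected, each lift of a compressing disk separates it. For the same reason, two transverse closed curves on $\partial\tilde M$ meet an even number of times. We refer to this as \emph{planarity}. We will also use often that a loop made of two distinct geodesic segments is essential in $S$.

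An essential subsurface is \emph{incompressible} if it is $\pi_1$-injective in $M$. By the loop theorem, this means that it contains no meridian. Homoclinic geodesics are defined by \eqref{homoclinic}, with $\tilde M$ in place of $\tilde H$.

\begin{fact}\label{proper}
Let $\tilde F\subset\partial\tilde M$ be a component of the preimage of a compact connected essential subsurface $F\subset S$. Points of $\tilde F$ at bounded distance in $\tilde M$ are at bounded distance in $\tilde F$. If $F$ is incompressible, it contains no homoclinic geodesic or ray.
\end{fact}

\begin{proof}
The stabilizer of $\tilde F$ acts cocompactly on it, and a closed ball in $\tilde M$ meets $\tilde F$ in a compact set. This gives the first assertion. If $F$ is incompressible then $\tilde F$ embeds in $\BH^2$, so its geodesic segments minimize length.
\end{proof}

Suppose a meridian $\delta$ crosses a meridian $\mu$. Among the subarcs of a lift of $\delta$ that have both endpoints on a single lift of $\mu$, take a shortest one. Its projection is a \emph{wave} $w\subset\delta$. The interior of $w$ misses $\mu$, its two ends lie on the same side of $\mu$, and together with either arc of $\mu$ it forms a meridian. These two new meridians bound a pair of pants with $\mu$. If $\mu$ is separating, it follows that they are nonperipheral in the side of $\mu$ containing them.

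\begin{lemma}[Loop theorem with intersection numbers]\label{loop}
Let $X\subset S$ be a connected subsurface with geodesic boundary, and let $\kappa$ be a measured lamination in $X$. If a loop $\gamma\subset X$ is essential in $S$ and nullhomotopic in $M$, there is a meridian $m\subset X$ with $i(m,\kappa)\le i(\gamma,\kappa)$.
\end{lemma}

\begin{proof}
Take $\gamma$ geodesic. Define the \emph{weight} of a piecewise geodesic path to be its transverse measure plus $t$ times its length, where an endpoint on an atom counts half. Only finitely many closed geodesics are shorter than $\gamma$. So for small $t>0$, a closed geodesic of weight at most that of $\gamma$ has intersection number at most $i(\gamma,\kappa)$. Let $m$ have least weight among the closed geodesics in $X$ that are nullhomotopic in $M$. We show that $m$ is simple.

A lift $\tilde m\subset\partial\tilde M$ is closed. It is embedded, since otherwise a proper subarc would close up to a lighter essential loop. If $m$ is not simple, then another lift crosses $\tilde m$, and by planarity it does so at two points. On each of the two lifts, take the lighter arc between these points. The two arcs form an essential loop of weight at most that of $m$. This loop has corners, so straightening it lowers the weight, a contradiction.
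\end{proof}

\begin{theorem}[Casson, Otal \cite{Otal}, Lecuire {\cite[Th\'eor\`eme B.1]{Plissage}}]\label{casson}
Every Hausdorff limit of meridians has a homoclinic leaf.
\end{theorem}

\subsection{Interval bundles}
Let $\pi\colon B\to Y$ be an interval bundle over a compact connected surface, with $B$ orientable. The endpoints of the fibers form the \emph{horizontal boundary} $\partial_HB$. Exchanging the two endpoints of each fiber defines an orientation reversing involution $\sigma$ of $\partial_HB$.

An embedded bundle $B\subset M$ is \emph{essential} if $B\cap\partial M=\partial_HB\subset S$, its frontier is $\pi_1$-injective, and $(B,\partial_HB)$ is not homotopic as a pair into $S$. The last condition is automatic when $\chi(Y)<0$, because then $\sigma$, which reverses orientation, is not homotopic in $S$ to the inclusion. A \emph{compression arc} for $B$ is an arc in $S$ that meets $\partial_HB$ only at its endpoints and is homotopic in $M$ to a fiber, through arcs with endpoints on $\partial(\partial_HB)$.

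\begin{definition}\label{joined}
Two possibly equal components $\lambda_\pm$ of $\lambda$ are \emph{joined by a compressible bundle} if there is an essential interval bundle $B\to Y$, with $Y$ neither an annulus nor a M\"obius band, such that
\begin{enumerate}
\item[(a)] $\partial_HB=F(\lambda_-)\cup F(\lambda_+)$,
\item[(b)] $\sigma(\lambda_+)$ is isotopic to $\lambda_-$, and
\item[(c)] $B$ has a compression arc disjoint from $\lambda$.
\end{enumerate}
\end{definition}

In \cite{BL}, condition (b) is phrased as the existence of a homotopy from $\lambda_-$ to $\lambda_+$ in $B$ that cannot be pushed into $\partial_HB$. The two formulations agree. Indeed, (b) gives such a homotopy along the fibers. Conversely, such a homotopy lifts to one with bounded tracks between the two sides of $\tilde B=\tilde Y\times[0,1]$, so corresponding leaves have the same ends in $\tilde Y$.

We use the characteristic submanifold theorem in the following form.

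\begin{theorem}[Jaco--Shalen \cite{JS}, Johannson \cite{Joh}; see {\cite[Chapter IX]{Jaco}}]\label{jsj}
Let $F\subset\partial M$ be a compact incompressible subsurface. There is a compact submanifold $W\subset M$ with $\pi_1$-injective frontier, and with $\Sigma:=W\cap\partial M\subset F$, such that:
\begin{enumerate}
\item each component of $W$ is either an interval bundle meeting $\partial M$ in its horizontal boundary, or a Seifert fibered space meeting $\partial M$ in a union of fibers;
\item each $\pi_1$-injective map of an annulus $(A,\partial A)\to(M,F)$ is homotopic, as a map of pairs, either into $F$ or into $(W,\Sigma)$.
\end{enumerate}
\end{theorem}

\section{The ends of a homoclinic leaf}\label{homsec}

\begin{theorem}[Homoclinic leaves give bundles]\label{ends}
Let $\lambda$ be the core of a lamination with a homoclinic leaf $h$. Suppose that every meridian crosses $\lambda$, and that no component of $\lambda$ is an intrinsic limit of meridians. Then the components $\lambda_\pm$ on which the ends of $h$ accumulate are joined by a compressible bundle.
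\end{theorem}

The proof takes up the rest of the section. The leaf $h$ is not closed, since a homoclinic closed leaf would have a closed lift, and so would be a meridian not crossing $\lambda$. Hence $h\colon\BR\to S$ is injective.

Put $F_\pm=F(\lambda_\pm)$ and $F=F_-\cup F_+$. Since $h$ does not cross $\lambda$ and the collars are thin, $h\cap F$ has no compact component. So $h$ is a concatenation of a ray $h_-\subset F_-$, a segment $\alpha$ whose interior misses $F$, and a ray $h_+\subset F_+$. If $h\subset F$, we take $\alpha$ to be a point. Fix a lift $\tilde h\subset\partial\tilde M$, with pieces $\tilde h_-,\tilde\alpha,\tilde h_+$, and fix times $s_n,t_n$ as in \eqref{homoclinic}.

The universal cover of $S$, a convex subset of $\BH^2$, covers the component of the preimage of $S$ that contains $\tilde h$. So we can lift $\tilde h_\pm$ further to $\BH^2$.

\begin{claim}\label{asymptotic}
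If $\lambda_+$ is irrational, then $\tilde h_-$ and $\tilde h_+$ do not have asymptotic lifts to $\BH^2$.
\end{claim}

\begin{proof}
Suppose they do, and join the two asymptotic rays by a geodesic segment $J$. A lifted leaf of $\lambda$ that crosses $J$ is trapped between the rays, so it ends at their common ideal point. It is therefore a leaf of $\lambda_+$, and there are only finitely many such leaves. Thus $J$ has measure zero for a transverse measure of full support on $\lambda$.

The image of $J$ in $\partial\tilde M$ closes up with a segment of $\tilde h$. This gives a loop in $S$ that is nullhomotopic in $M$ and has intersection number zero with $\lambda$. The loop is essential, since the two ends of one geodesic in $\BH^2$ are not asymptotic. By Lemma \ref{loop}, some meridian does not cross $\lambda$, contrary to hypothesis.
\end{proof}

\subsection{A nearly minimal meridian}\label{nearly}
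Suppose in this subsection that $F_+$ is compressible. Then $\lambda_+$ is irrational, as otherwise it would be a meridian not crossing $\lambda$. Fix a transverse measure on $\lambda_+$.

The meridians in $F_+$ are nonperipheral, because they cross $\lambda$. Their intersection numbers with $\lambda_+$ have a positive infimum $\epsilon$, since otherwise $\lambda_+$ would be an intrinsic limit of meridians by Fact \ref{filling}. Choose a meridian $m\subset F_+$ with $i(m,\lambda_+)<\frac{10}{9}\epsilon$, and rescale the measure so that $i(m,\lambda_+)=1$. By Lemma \ref{loop},
\begin{equation}\label{gap}
i(\gamma,\lambda_+)>\tfrac{9}{10}\quad
\begin{array}{l}\text{for every essential loop $\gamma\subset F_+$}\\ \text{that is nullhomotopic in $M$.}\end{array}
\end{equation}
It follows that
\begin{equation}\label{once}
\text{a subray of $\tilde h$ lying over $F_+$ meets each lift of $m$ at most once.}
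\end{equation}
Indeed, a segment with both endpoints on a lift of $m$ could be closed up by an arc of that lift of measure at most $\frac12$, contradicting \eqref{gap}.

The ray $h_+$ accumulates on the minimal lamination $\lambda_+$, so it crosses $m$ at bounded intervals. Let $\tilde m_1,\tilde m_2,\dots$ be the lifts of $m$ that $\tilde h_+$ crosses after its initial point, in order. They bound lifts $\tilde D_1,\tilde D_2,\dots$ of a compressing disk. These disks separate $\tilde M$ and are a definite distance apart, and by \eqref{once} they are nested. Consequently $h_+$ is not homoclinic.

\subsection{The subsurfaces are incompressible}
By Fact \ref{proper} in the incompressible case and \S\ref{nearly} in the compressible case, $h_+$ is not homoclinic. The same goes for $h_-$. Therefore
\[
s_n\to-\infty\quad\text{and}\quad t_n\to+\infty .
\]

\begin{claim}\label{antipodal}
Both $F_+$ and $F_-$ are incompressible.
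\end{claim}

\begin{proof}
Suppose that $F_+$, say, is compressible, and use the notation of \S\ref{nearly}. For fixed $j$, the points $\tilde h(t_n)$ lie beyond $\tilde D_j$ and their distance from it tends to infinity. So $\tilde h(s_n)$ also lies beyond $\tilde D_j$ for large $n$. Since $\tilde\alpha$ lies on the near side, $\tilde h_-$ crosses every $\tilde m_j$. In particular $F_-=F_+$.

By \eqref{once}, $\tilde h$ meets $\tilde m_j$ in exactly two points, one on $\tilde h_+$ and one on $\tilde h_-$. Call their projections $x_j,y_j\in m$, respectively. Let $w_j$ be the segment of $\tilde h$ between the two points, and let $J_j$ be an arc of $\tilde m_j$ between them of measure at most $\frac12$.

\smallskip
\noindent\emph{Each $J_j$ has measure greater than $\frac25$.} Suppose this fails for some $j$. For $k>j$, consider the loop formed by $J_j$, $J_k$ and the segments of $\tilde h_-$ and $\tilde h_+$ between them. It projects to a loop in $F_+$ that is nullhomotopic in $M$ and has measure at most $\frac25+\frac12=\frac9{10}$. By \eqref{gap}, this loop is inessential. Now lift $J_j$ to $\BH^2$, along with the two rays issuing from its endpoints. For every $k>j$ the lifted rays are joined by a lift of $J_k$, whose length is at most $\length(m)$. So they are asymptotic, contradicting Claim \ref{asymptotic}.

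\smallskip
Orient $m$. Each $w_j$ then lies either to the left or to the right of $\tilde m_j$.

\smallskip
\noindent\emph{If $w_j$ and $w_k$ lie on the same side, with $j\ne k$, then $\{x_j,y_j\}$ and $\{x_k,y_k\}$ are unlinked in $m$.} Let $g\neq1$ be the deck transformation taking $\tilde m_k$ to $\tilde m_j$. As $h$ is injective, $w_j$ and $gw_k$ are disjoint arcs on the same side of $\tilde m_j$. If their endpoints were linked, we could close them up in a collar on the other side of $\tilde m_j$ to get two closed curves meeting once. This contradicts planarity.

\smallskip
Use the transverse measure to collapse $m$ onto the circle $\BR/\BZ$. The points $x_j$ are dense there, since $h_+$ accumulates on all of $\lambda_+$. By the first step, $y_j$ is within $\frac1{10}$ of $x_j+\frac12$. Choose three of the points $x_j$ very close to $0$, $\frac13$ and $\frac23$. Two of the corresponding arcs $w_j,w_k$ lie on the same side, and after a rotation we may assume that $x_j$ is close to $0$ and $x_k$ is close to $\frac13$. Up to an arbitrarily small error, $y_j\in[0.4,0.6]$ and $y_k\in[0.73,0.94]$. So the cyclic order is $x_j,x_k,y_j,y_k$. The two pairs are linked, contradicting the second step.
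\end{proof}

\subsection{Finding the bundle}
Since $F$ is incompressible, it does not contain $h$, by Fact \ref{proper}. So $\alpha$ is a nondegenerate arc and $h$ is disjoint from $\lambda$.

Suppose first that both $\lambda_\pm$ are closed. Let $X$ be the union of $F$ and a thin band around $\alpha$. Then $X$ is a pair of pants or a one-holed torus, with boundary disjoint from $\lambda$. It is essential, since $h$ cannot lie in an annulus. As it contains $h$, it contains a meridian. Either this meridian is peripheral in $X$, or $X$ is a one-holed torus and $\partial X$ is the commutator of the meridian with another curve. In both cases a component of $\partial X$ is a meridian disjoint from $\lambda$, which is impossible.

So we may assume that $\lambda_+$ is irrational. Let $\tilde F_\pm$ be the component of the preimage of $F$ containing $\tilde h_\pm$, and let $\Gamma_\pm\cong\pi_1F_\pm$ be its stabilizer in $\pi_1M$. We have $\tilde F_-\ne\tilde F_+$. For otherwise, by Fact \ref{proper}, $\tilde h(s_n)$ and $\tilde h(t_n)$ would stay at bounded distance in the simply connected surface $\tilde F_+$, contradicting Claim \ref{asymptotic}.

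\begin{claim}\label{bundle}
There is an essential interval bundle $B$ with $\partial_HB=F$ that has a lift $\tilde B\subset\tilde M$ with horizontal boundary $\tilde F_-\cup\tilde F_+$.
\end{claim}

\begin{proof}
Let $(W,\Sigma)$ be given by Theorem \ref{jsj}. After passing to a subsequence, there are $g_n\in\Gamma_+$ such that the tangent vectors $g_n^{-1}\tilde h'(t_n)$ converge. The surfaces $g_n^{-1}\tilde F_-$ contain the points $g_n^{-1}\tilde h(s_n)$, so they all meet a fixed compact set. After passing to a further subsequence, they all coincide. Hence
\[
g:=g_kg_n^{-1}\in\Gamma_-\cap\Gamma_+\qquad\text{for all }k,n.
\]
For large $n$ and $k\gg n$, the element $g$ takes $\tilde h'(t_n)$ very close to $\tilde h'(t_k)$. The closed geodesic $\gamma\subset S(\lambda_+)$ representing $g$ then closely follows the long segment $h[t_n,t_k]$. So we can arrange that $\gamma$ crosses any given finite set of nonperipheral simple closed curves in $F_+$. We arrange that $\gamma$ is nonperipheral and crosses every component of $\partial\Sigma$ that lies in $F_+$ and is nonperipheral there.

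Since $g$ preserves both $\tilde F_-$ and $\tilde F_+$, there is a $g$-equivariant map of a strip into $\tilde M$ with one boundary line in each. It descends to a $\pi_1$-injective map of an annulus into $(M,F)$. This map is not homotopic into $F$, as $\tilde F_-\ne\tilde F_+$. So it is homotopic into a component $B$ of $W$, and some lift $\tilde B$ meets both $\tilde F_-$ and $\tilde F_+$.

The curve $\gamma$ is homotopic in $F_+$ into a component $\Sigma_+$ of $B\cap\partial M$. By the choice of $\gamma$, the surface $\Sigma_+$ is isotopic to $F_+$. In particular it is not an annulus or a torus, so $B$ is an interval bundle over a surface of negative Euler characteristic. The two horizontal boundary components of $\tilde B$, which lie in $\tilde F_-$ and $\tilde F_+$, have the same stabilizer, namely $\Gamma_+$. Thus $\Gamma_+\subset\Gamma_-$.

It follows that $\lambda_-$ is irrational too, and by symmetry $\Gamma_-=\Gamma_+$. So the horizontal boundary component in $\tilde F_-$ covers a subsurface isotopic to $F_-$. After an isotopy of $B$, we have $\partial_HB=F$.
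\end{proof}

It remains to check (b) and (c) of Definition \ref{joined}. The involution $\sigma$ lifts to a quasi-isometry $\tilde\sigma\colon\tilde F_+\to\tilde F_-$ that moves points a bounded distance in $\tilde M$. By Fact \ref{proper}, the points $\tilde\sigma\tilde h(t_n)$ and $\tilde h(s_n)$ are at bounded distance in $\tilde F_-$. So $\tilde\sigma$ takes the ideal endpoint of $\tilde h_+$ to that of $\tilde h_-$. As these rays accumulate on $\lambda_+$ and $\lambda_-$, the lamination $\sigma(\lambda_+)$ is isotopic to $\lambda_-$.

Finally, $\tilde\alpha$ runs from $\tilde F_-$ to $\tilde F_+$ with its interior outside $\tilde B$. Each strip in the frontier of $\tilde B$ separates $\tilde M$, so the two endpoints of $\tilde\alpha$ lie on the same strip, one on each of its boundary lines. Since $\tilde M$ is simply connected, $\tilde\alpha$ is homotopic to a fiber with its endpoints kept on those lines. So $\alpha$ is a compression arc disjoint from $\lambda$. This proves Theorem \ref{ends}. \qed

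\section{Limits of meridians}\label{limitsec}

Here is the general theorem, which is \cite[Theorem 7.1]{BL}.

\begin{theorem}[Biringer--Lecuire]\label{main}
Let $M$ and $S$ be as in \S\ref{prelims}, and assume that the set of meridians has infinite diameter in the curve graph of $S$. Let $\lambda$ be a nonempty, nonexceptional, finite union of minimal laminations in the interior of $S$. The following are equivalent.
\begin{enumerate}
\item[(A)] $\lambda$ is strongly commensurable to a Hausdorff limit of meridians in $S$.
\item[(B)] $\lambda$ is strongly commensurable to a lamination in $S$ with a homoclinic leaf.
\item[(C)] At least one of the following holds:
\begin{enumerate}
\item[(1)] some meridian is disjoint from $\lambda$;
\item[(2)] $\lambda$ has a component that is an intrinsic limit of meridians;
\item[(3)] two possibly equal components of $\lambda$ are joined by a compressible bundle.
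\end{enumerate}
\end{enumerate}
\end{theorem}

The meridians of a handlebody of genus at least two have infinite diameter \cite{Hempel}, so Theorems \ref{intro1} and \ref{intro2} follow.

We keep the assumption on the diameter throughout this section. The curves that do not cross a given minimal lamination form a bounded set in the curve graph. So \emph{given finitely many minimal laminations, some meridian crosses them all.} Let $\CH$ denote the set of cores of Hausdorff limits of meridians, so that (A) says $\lambda\in\CH$.

\subsection{Spinning}
A \emph{multitwist} about a multicurve $c$ will mean a product of Dehn twists, one about each component, each of which may be left or right.

Suppose that $\tau$ is such a multitwist and that a simple closed curve $\gamma$ crosses every component of $c$. Recall that as $k\to\infty$, the curves $\tau^k(\gamma)$ converge to the lamination obtained by \emph{spinning} $\gamma$ about $c$. It consists of $c$ and one leaf for each arc of $\gamma\setminus c$, where different arcs may give the same leaf. In $\BH^2$, a lift of the arc joins two lifts of $c$, and the leaf joins an endpoint of the first lift to an endpoint of the second.

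\begin{lemma}[Spinning]\label{spin}
Let simple closed curves $\gamma_n$ converge to $L$, let multicurves $c_n$ converge to $C$, and suppose that $L$ crosses every minimal sublamination of $C$. Let $\tau_n$ be a multitwist about $c_n$, and let $k_n\to\infty$ sufficiently fast. If $L'$ is an accumulation point of the curves $\tau_n^{k_n}(\gamma_n)$, then its minimal sublaminations are those of $C$, together with those of $L$ that do not cross $C$.
\end{lemma}

\begin{proof}
For large $n$, the curve $\gamma_n$ crosses every component of $c_n$. Let $L_n$ be obtained by spinning $\gamma_n$ about $c_n$ as dictated by $\tau_n$. If $k_n$ grows fast enough, then $L'$ is an accumulation point of the $L_n$. In particular $L'\supset C$.

Work in $\BH^2$. Since quadrilaterals are thin, each leaf of $L_n$ lies within a universal distance of the union of one lift of $\gamma_n$ and two lifts of $c_n$. In the limit, each leaf of $L'$ lies within that distance of a union of at most three leaves of $L$ and $C$. So each of its ends is asymptotic to one of those leaves. Hence every minimal sublamination of $L'$ lies in $L$ or in $C$. It cannot cross $C$, as $C\subset L'$.

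Conversely, let $\kappa\subset L$ be minimal and not cross $C$. Either $\kappa\subset C\subset L'$, or $\kappa$ is at positive distance from $C$. In the second case, a lifted leaf $\ell$ of $\kappa$ is a limit of lifted arcs of $\gamma_n\setminus c_n$. The lifts of $c_n$ through the endpoints of these arcs shrink to the endpoints of $\ell$, since no leaf of $C$ is asymptotic to $\ell$. So the corresponding leaves of $L_n$ converge to $\ell$, and $\kappa\subset L'$.
\end{proof}

\begin{corollary}\label{orbit}
Let $Z\subset S$ be a connected subsurface with geodesic boundary, and let $\eta$ be a nonempty finite union of minimal laminations in its interior. Given finitely many nonperipheral simple closed curves $\gamma^j\subset Z$, there are homeomorphisms $f_n$ of $Z$, fixing $\partial Z$, such that each sequence $f_n(\gamma^j)$ converges to a lamination with core $\eta$.
\end{corollary}

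\begin{proof}
After applying a high power of a pseudo-Anosov map of $Z$, we may assume that each $\gamma^j$ crosses every component of $\eta$. Now apply Lemma \ref{spin} to each constant sequence $\gamma^j$, with multicurves $c_n\subset Z$ whose limit has core $\eta$.
\end{proof}

Let $\eta$ and $\nu$ be disjoint finite unions of minimal laminations, where $\eta$ may be empty. Say that $\nu$ is \emph{twistable away from $\eta$} if it is the core of a limit of multicurves $c_n$ that do not cross $\eta$, such that some multitwist $\tau_n$ about $c_n$ extends to a homeomorphism of $M$. Such a multitwist exists if $c_n$ consists of meridians, by twisting along disks. It also exists if the two components of $c_n$ bound a properly embedded annulus in $M$, by twisting along the annulus.

\begin{corollary}[Exchanging a meridian for a lamination]\label{exchange}
Suppose that $\nu$ is twistable away from $\eta$, and let $m$ be a meridian that is disjoint from $\eta$ and crosses every component of $\nu$. If $\eta\cup m\in\CH$, then $\eta\cup\nu\in\CH$.
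\end{corollary}

\begin{proof}
Apply Lemma \ref{spin} to meridians $\gamma_n$ whose limit has core $\eta\cup m$. The curves $\tau_n^{k_n}(\gamma_n)$ are meridians. The limit of the $c_n$ crosses $m$ and does not cross $\eta$, so the new core is $\eta\cup\nu$.
\end{proof}

Taking $\eta=\emptyset$, we see that \emph{the core of any limit of multicurves made of meridians belongs to $\CH$.}

\subsection{Laminations that miss a meridian}

\begin{lemma}[Band sums]\label{band}
Let $Z\subset S$ be a connected subsurface with geodesic boundary. Suppose that two of its boundary components $a,b$ are meridians, possibly the same curve of $S$. If $\eta$ is a finite union of minimal laminations in the interior of $Z$, then $\eta\cup a\in\CH$. If $\eta\neq\emptyset$, then also $\eta\in\CH$.
\end{lemma}

\begin{proof}
We may assume $\eta\ne\emptyset$, so $Z$ is not a pair of pants. Then there is a nonperipheral curve $\gamma\subset Z$ that bounds a pair of pants with $a$ and $b$. Let $f_n$ be given by Corollary \ref{orbit}. Each $f_n(\gamma)$ also bounds a pair of pants with $a$ and $b$, so it is a meridian. The limits of $f_n(\gamma)$ and of $f_n(\gamma)\cup a$ have cores $\eta$ and $\eta\cup a$.
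\end{proof}

\begin{lemma}\label{sides}
Let $\mu$ be a separating meridian. Then some side $T$ of $\mu$ contains a nonperipheral meridian. If $T$ is a one-holed torus, then the other side $V$ contains a nonperipheral meridian as well.
\end{lemma}

\begin{proof}
Some meridian crosses $\mu$, and surgery along one of its waves gives a nonperipheral meridian $\mu_1$ in a side $T$. Suppose that $T$ is a one-holed torus and that $V$ contains no nonperipheral meridian. Compress $S$ along $\mu_1$ to get a surface $S'$, which contains two copies $E_1,E_2$ of the compressing disk. As $S'$ is $V$ with a disk attached, every simple closed curve in $S'$ that is nullhomotopic in $M$ bounds a disk in $S'$.

Take a meridian $\delta$ that crosses $\mu_1$, and a wave $w\subset\delta$, say with both endpoints on $\partial E_1$. Then $w$ cuts off a disk from $S'\setminus E_1$. This disk contains $E_2$, since $\delta$ and $\mu_1$ form no bigons. An arc of $\delta\setminus\mu_1$ that starts on $\partial E_2$ is trapped in this disk, so, again because there are no bigons, it ends on $\partial E_1$. Counting $w$ too, the arcs of $\delta\setminus\mu_1$ have more endpoints on $\partial E_1$ than on $\partial E_2$. This is absurd.
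\end{proof}

Meridians have zero algebraic intersection with each other, so a one-holed torus contains at most one nonperipheral meridian. Thus if $S$ is closed of genus two, exactly two other meridians are disjoint from a given separating one, and both are nonseparating. These are the two in the definition of an exceptional lamination.

\begin{prop}\label{miss}
Let $\lambda$ be a nonempty, nonexceptional, finite union of minimal laminations. If some meridian $\mu$ does not cross $\lambda$, then $\lambda\in\CH$.
\end{prop}

\begin{proof}
If $\mu$ is nonseparating, cut $S$ along $\mu$ and apply Lemma \ref{band} with $a=b=\mu$ and $\eta=\lambda\setminus\mu$. If $\mu$ separates $S$ into two one-holed tori, then since $\lambda$ is not exceptional we can replace $\mu$ by a nonseparating meridian.

Otherwise, Lemma \ref{sides} gives a side $T$ of $\mu$ that is not a one-holed torus and contains a nonperipheral meridian $a$. Let $V$ be the other side. Choose a pair of pants $P\subset T$ bounded by $\mu$, $a$ and a third curve $b$. Then $b$ is a nonperipheral meridian in $T$, and it is not isotopic to $a$ because $T$ is not a one-holed torus. Let $\nu$ be the part of $\lambda$ in the interior of $T$. The rest, $\eta=\lambda\setminus\nu$, lies in the interior of $Z=P\cup V$. If $\nu=\emptyset$, we are done by Lemma \ref{band}.

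So assume $\nu\neq\emptyset$. For any homeomorphism $f$ of $T$ fixing $\partial T$, the curves $f(a)$ and $f(b)$ bound an annulus in $M$, obtained by capping off $f(P)$ with a disk bounded by $\mu$. By Corollary \ref{orbit}, $\nu$ is therefore twistable away from $\eta$.

We may also assume that $a$ crosses every component of $\nu$. Indeed, choose $f$ so that $f(a)$ and $f(b)$ cross $a$ and every component of $\nu$, and replace $a,b,P$ by their images under a high power of the twist along the corresponding annulus. Now Lemma \ref{band} gives $\eta\cup a\in\CH$, and Corollary \ref{exchange} gives $\lambda\in\CH$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\mbox{}

\smallskip
\noindent\textbf{(A) implies (B).} This is Theorem \ref{casson}.

\smallskip
\noindent\textbf{(B) implies (C).} A meridian that does not cross $\lambda$ is either disjoint from it or one of its components, and in the latter case it is an intrinsic limit of meridians. So if (1) and (2) fail, Theorem \ref{ends} applies and gives (3).

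\smallskip
\noindent\textbf{(C) implies (A).} By Proposition \ref{miss}, we may assume that every meridian crosses $\lambda$, so that (2) or (3) holds. In each case we will write $\lambda=\eta\sqcup\nu$, with $\nu$ twistable away from $\eta$, and find a meridian $m$ that is disjoint from $\eta$ and crosses every component of $\nu$.

In case (2), let $\nu$ be the intrinsic limit, which must be irrational. Let $c_n\subset S(\nu)$ be meridians whose limit has core $\nu$, and take $m=c_1$.

In case (3), let $\nu=\lambda_-\cup\lambda_+$. Let $\pi\colon B\to Y$ be the bundle, put $F=\partial_HB$, and let $\alpha$ be the compression arc. Laminations in $F$ and their Hausdorff limits do not depend on the metric, so we may use one pulled back from $Y$. Then $\nu$ is the preimage of an irrational lamination $\bar\nu$ that fills $Y$.

We claim that $\bar\nu$ is the core of a limit of \emph{two-sided} simple closed geodesics. Take any simple closed geodesics $d_n$ whose limit has core $\bar\nu$. The surface $Y$ is not a pair of pants or a twice-holed projective plane, since these have only finitely many simple closed geodesics. So it contains a nonperipheral two-sided simple closed geodesic. The $d_n$ have finitely many topological types, so we can find such geodesics $e_n$ with $i(d_n,e_n)$ bounded. A limit of the $e_n$ cannot cross $\bar\nu$, for it would then cross infinitely many leaves and force $i(d_n,e_n)$ to be unbounded. As in Fact \ref{filling}, its core is $\bar\nu$. The boundaries of the annuli $\pi^{-1}(e_n)$ now show that $\nu$ is twistable away from $\eta$.

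To find $m$, note that the endpoints of $\alpha$ lie on different components of $\partial F$. Slide them so that $\alpha$ is homotopic rel endpoints to the fiber over some $y\in\partial Y$. Let $\beta\subset Y$ be an essential simple arc with both endpoints near $y$. The boundary of the rectangle $\pi^{-1}(\beta)$ consists of two arcs in $F$ and two fibers. Replace the fibers by two parallel copies of $\alpha$, which can be taken disjoint because $\sigma$ reverses orientation. The result is a simple closed curve $m$ that is nullhomotopic in $M$ and disjoint from $\eta$. It forms no bigon with $\partial F$, and it meets each component of $F$ in an essential arc. So $m$ is a meridian, and it crosses both $\lambda_\pm$.

In both cases, $\eta\cup m$ is not exceptional. For suppose it were, with separating meridian $\mu$. The meridian $m$ crosses neither $\mu$ nor $\eta\cup m$, so $m=\mu$. Let $\tau_n$ be the multitwists showing that $\nu$ is twistable. For large $n$ and $k$, the meridian $\tau_n^k(m)$ crosses $m$ and does not cross $\eta$. Surgery along one of its waves gives a nonseparating meridian that is disjoint from $m$ and does not cross $\eta$. This contradicts the definition of exceptional.

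So $\eta\cup m\in\CH$ by Proposition \ref{miss}, and $\lambda\in\CH$ by Corollary \ref{exchange}. \qed

\begin{remark}
Hyperbolizability of $M$ enters only through Theorem \ref{casson}. The implications (B) $\Rightarrow$ (C) $\Rightarrow$ (A) hold for every compact orientable irreducible $M$.
\end{remark}

\end{document}
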